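\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The Hardy--Morrey inequality in mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>n$, let $\lambda_p(\Omega)$ be the best constant in the inequality
$$
\lambda\biggl\|\frac{u}{d_\Omega^{1-n/p}}\biggr\|_{\infty}^p\le \int_\Omega |Du|^p\,dy
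$$
on an open set $\Omega\subsetneq\R^n$. Hynd, Larson, and Lindgren showed that a bounded $C^2$ domain which is not mean convex has a smaller constant than a halfspace, and hence an extremal. They asked whether mean convex domains have the constant of a halfspace. We prove that they do when $p$ exceeds an absolute constant, and so for every $p>n$ in all large dimensions. In this range we determine all open sets with the halfspace constant, and we show that halfspaces are the only connected ones with an extremal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $p>n$, let $\Omega\subsetneq\R^n$ be open and nonempty, and write $d_\Omega$ for the distance to $\Omega^c$. We denote by $\DD_0^{1,p}(\Omega)$ the space of continuous functions on $\R^n$ which vanish on $\Omega^c$ and have a gradient in $L^p$. The {\it Hardy--Morrey inequality} says that
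$$
\lambda_p(\Omega)=\inf_{u\in\DD_0^{1,p}(\Omega)\setminus\{0\}}\biggl\|\frac{u}{d_\Omega^{1-n/p}}\biggr\|_\infty^{-p}\|Du\|_p^p
$$
is positive. A minimizer is called an {\it extremal}.

Hynd, Larson, and Lindgren~\cite{HLL} proved that $\lambda_p(\Omega)\le\lambda_p(\R^n_+)$, with equality for convex sets. Their main theorem states that the inequality is strict, and that an extremal exists, if $\Omega$ is bounded, $C^2$, and not mean convex. These two results cover all bounded $C^2$ domains in the plane. For $n\ge3$ they leave out the mean convex domains which are not convex. Open problem~2 in~\cite{HLL} asks whether these have the halfspace constant. Open problem~1 asks whether a connected set which has that constant and an extremal must be a halfspace.

We answer both questions affirmatively for all pairs $(n,p)$ outside a bounded set.

\subsection{Main results}
No regularity of the boundary is needed if mean convexity is understood in the viscosity sense.

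\begin{defn}\label{def:wmc}
An open set $\Omega$ is {\it weakly mean convex} if the following holds. Whenever $\Phi$ is $C^2$ near $z\in\Omega^c$, $\Phi|_{\Omega^c}$ has a local maximum at $z$, and $D\Phi(z)\ne0$, the trace of $D^2\Phi(z)$ over $D\Phi(z)^\perp$ is nonpositive.
\end{defn}

For $C^2$ sets this means that the boundary has nonnegative mean curvature. The complement of a properly embedded minimal hypersurface is another example.

\begin{mainthm}\label{thm:A}
There is an absolute constant $p_0$ with the following property. If $p>n\ge3$, $p\ge p_0$, and $\Omega\subsetneq\R^n$ is open and nonempty, then
$$
\lambda_p(\Omega)=\lambda_p(\R^n_+)\quad\text{if and only if}\quad\Omega\text{ is weakly mean convex.}
$$
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $n$, $p$, and $\Omega$ be as in Theorem~\ref{thm:A}, and assume $\lambda_p(\Omega)=\lambda_p(\R^n_+)$. Then $\Omega$ has an extremal if and only if one of its components is a halfspace.
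\end{mainthm}

As a result, the sufficient condition of~\cite[Theorem D]{HLL} is also necessary.

\begin{mainthm}\label{thm:C}
Let $p>n\ge3$ and $p\ge p_0$. A bounded, open, $C^2$ set $\Omega\subset\R^n$ has an extremal if and only if it is not mean convex.
\end{mainthm}

Since $p_0$ does not depend on the dimension, these theorems cover the whole range $p>n$ as soon as $n\ge p_0$. The constant $p_0$ is large and we have not computed it. The cases $3\le n<p<p_0$ remain open.

\subsection{Related results}
The inequality appears in~\cite{Psa,BPZ}. To our knowledge, the results of~\cite{HLL} recalled above are the only earlier ones on the two questions.

For the $L^p$ Hardy inequality, mean convex domains are known to have the halfspace constant; see Lewis, Li, and Li~\cite{LLL}. In that setting the halfspace problem is one-dimensional, and it can be transplanted by means of the superharmonic function $d_\Omega$. Here the halfspace extremal depends on two variables and no formula for it is known. The answer can also change with the inequality. Sun and Wang~\cite{SW} found cases in which a Hardy--Sobolev inequality has an extremal because of a non-umbilic boundary point with zero mean curvature.

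We use the qualitative theory of Morrey extremals from~\cite{HS,HLLdecay}. The complements of weakly mean convex sets are the $(n-1,0)$ sets of White~\cite{Whi}. Our treatment of them rests on doubling of variables~\cite{CIL} and on contact set estimates of Alexandrov--Bakelman--Pucci type, as in the work of Savin~\cite{Sav} and Santilli~\cite{San}. Lemma~\ref{lem:Q} is in the spirit of Caffarelli's contraction theorem~\cite{Caf} and of the comparison of isoperimetric profiles in~\cite{AB}.

\subsection{Outline of the strategy}
Suppose $0\notin\Omega$. We need to bound $u(e_n)$ in terms of $\|Du\|_p$. Let $U$ be the halfspace extremal with pole $e_n$, and let $g=|DU|^p$ on $\partial\R^n_+$. If $\partial\Omega$ is the graph of a small function $f$, the least possible energy changes to first order by a positive multiple of $\int gf$. To the same order, mean convexity says that $f$ is subharmonic. As $g$ is radial and $f(0)=0$, this gives $\int gf\ge0$.

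We prove nonlinear versions of both statements, with no assumption that $\partial\Omega$ is a graph or nearly flat. Roughly speaking, Section~\ref{sec:mean} shows that $\int gf\ge-C\int gf^2/c$ for a length scale $c$ of order $1/p$. Section~\ref{sec:energy} shows that the energy exceeds its linearization by more than this error. Both arguments need estimates for $U$ which are uniform in $n$ and $p$, and these are proved in Section~\ref{sec:model}.

\section{Preliminaries}\label{sec:prelim}

From now on $p>n\ge3$, $p\ge p_0$, and
$$
m=n-1\,,\qquad\alpha=\frac{p-n}{p-1}\,,\qquad\lambda_+=\lambda_p(\R^n_+)\,.
$$
Points of $\R^n$ are written $y=(y',y_n)$. For $x\in\R^m$ we put $\rho=|x|$ and $r=\sqrt{1+\rho^2}$. Functions of $x$ are also regarded as functions of $y$ through $x=y'$. Gradients in $\R^n$ and $\R^m$ are denoted by $D$ and $\nabla$. Matrices carry the operator norm, and $t_\pm=\max\{\pm t,0\}$.

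The letter $C$ denotes positive absolute constants. We fix, in this order, a small $\epsilon$, a large $M$, a small $a$, and a large $p_0$. Each depends only on the preceding ones. Constants $C_M$ and $C_a$ may depend on the parameters up to $M$ and $a$, respectively. We write $o(1)$ for any quantity bounded in absolute value by $C_a/p$. For instance, $m/p^2=o(1)$.

Until Section~\ref{sec:proofs}, $\Omega$ is weakly mean convex, $F=\Omega^c$, and $d=d_\Omega$. Recall that a locally semiconvex function is twice differentiable almost everywhere, and that the singular part of its Laplacian is nonnegative.

\begin{lem}\label{lem:visc}
Let $z\in F$, and let $\Phi,\Phi_1,\Phi_2,\Psi$ be $C^2$.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi|_F$ has a local maximum at $z$, then $D^2\Phi(z)$ has nonpositive trace over some hyperplane.
\item If $\Phi_1|_F$ and $\Phi_2|_F$ have local maxima at $z$, then $D\Phi_1(z)$ and $D\Phi_2(z)$ are linearly dependent.
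\item Let $\phi$ be twice differentiable at $x\in\R^j$. Assume that $\Psi(\tilde x,\tilde z)-\phi(\tilde x)$ has a local maximum on $\R^j\times F$ at $(x,z)$, and that $D_z\Psi\ne0$ there. If $\tau_1,\dots,\tau_m$ is an orthonormal basis of $(D_z\Psi)^\perp$, then for all $\zeta_1,\dots,\zeta_m\in\R^j$,
$$
\sum_iD^2\phi[\zeta_i,\zeta_i]\ge\sum_iD^2\Psi[(\zeta_i,\tau_i),(\zeta_i,\tau_i)]\,.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Only the case $z\in\partial\Omega$, $D\Phi(z)=0$ needs an argument. Suppose all the traces are positive. After subtracting a small multiple of $|\cdot-z|^2$, the maximum is strict and $z$ is a nondegenerate critical point. Take a small $v$ with $z+v\in\Omega$. Then $\Phi(\cdot-v)|_F$ has a local maximum near $z$ at which the gradient is nonzero. This contradicts Definition~\ref{def:wmc}.

(ii) Assume $\Phi_i(z)=0$. For every $t>0$, the function $\Phi_1+\Phi_2+t(\Phi_1-\Phi_2)^2$ has a local maximum on $F$ at $z$. If the gradients are independent, it violates Definition~\ref{def:wmc} for large $t$.

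(iii) Choose a linear map $L$ with $L\tau_i=\zeta_i$ and put $\tilde x=x+L(\tilde z-z)$. Replace $\phi$ by its second order Taylor polynomial and subtract $t|\tilde z-z|^2$. Now apply Definition~\ref{def:wmc} and let $t\to0^+$.
\end{proof}

\begin{lem}\label{lem:dist}
\begin{enumerate}[label=(\roman*)]
\item If $s>0$ and $W\ge0$ is a Borel function, then
$$
\int_{\{d>s\}}W(y-sDd(y))\,dy\le\int_{\R^n}W\,dy\,.
$$
\item Let $t\in\R$, $L>0$, and $\Pi(x)=(L^2-d(x,t)^2)_+^2$. The means $\overline\Pi(\rho)$ over spheres centered at the origin satisfy $\overline\Pi(\rho)\le2\overline\Pi(\tilde\rho)$ whenever $0\le\rho\le\tilde\rho\le L\sqrt{m/32}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $d$ be twice differentiable at $y\in\Omega$, and let $\tau_i\perp Dd$ be eigenvectors of $D^2d$ with eigenvalues $\ell_i$. Apply Lemma~\ref{lem:visc}(iii) with $\phi=-d$, $\Psi=-|y-z|$, and $\zeta_i=t_i\tau_i$. We get
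$$
\sum_i\bigl((1-d\ell_i)t_i^2-2t_i+1\bigr)\ge0\quad\text{for all }t_i\,.
$$
Hence $1-d\ell_i>0$ and $\sum(1-d\ell_i)^{-1}\le m$, so $\det(\Id-dD^2d)\ge1$. By concavity of $\log\det$, we have $\det(\Id-sD^2d)\ge1$ for $s\le d$. The map $y\mapsto y-sDd(y)$ is injective on $\{d>s\}$, and the area formula gives the claim.

(ii) Use Lemma~\ref{lem:visc}(iii) with $\phi=-d(\cdot,t)^2$ and $\Psi=-|(x,t)-z|^2$. After a rotation of $\R^m$, we may take $\tau_1=\cos\theta\,e_1+\sin\theta\,e_n$ with $\cos\theta\ge0$, and $\tau_i=e_i$ for $i\ge2$. The choice $\zeta_i=e_i$ gives
$$
\Delta_x(d^2)\le4(1-\cos\theta)\le4\sin^2\theta=4|\nabla d|^2\,.
$$
So $\Delta\Pi\ge8|\nabla d|^2(2d^2-L^2)$ almost everywhere on $\{d<L\}$. As $\Pi$ is locally semiconvex, $\Delta\Pi\ge-32L^{-2}\Pi$ in the sense of distributions. It follows that
$$
\overline\Pi(\tilde\rho)\ge\overline\Pi(\rho)-\frac{16\tilde\rho^2}{mL^2}\max_{[0,\tilde\rho]}\overline\Pi\,.
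$$
We conclude by taking $\rho$ to be a maximum point.
\end{proof}

\section{The potential of the halfspace}\label{sec:model}

Let $U$ be the unique minimizer of $\|Du\|_p$ among $u\in\DD^{1,p}_0(\R^n_+)$ with $u(e_n)=1$. By~\cite[Lemma 6.1]{HLL}, $\int_{\R^n_+}|DU|^p=\lambda_+$, and the odd extension of $U$ is an extremal for Morrey's inequality. We denote this extension by $U$ as well, and we set $J=|DU|^{p-2}DU$. The following facts are known.
\begin{enumerate}[label=(U\arabic*)]
\item $U$ is symmetric about the $y_n$-axis, and $0<U<1$ in $\R^n_+\setminus\{e_n\}$. Away from $\pm e_n$ it is smooth and $p$-harmonic, and $DU\ne0$. The sets $\{U\ge t\}$ are convex for $t>0$. See~\cite[Sections 3 and 4]{HS}.
\item $|U|=O(|y|^{-1/3})$ and $|DU|=O(|y|^{-4/3})$ as $|y|\to\infty$. See~\cite[Theorem 1.1 and Corollary 1.2]{HLLdecay}.
\item $-\operatorname{div}J=\lambda_+\delta_{e_n}$ in $\R^n_+$, and $|y|^mJ(e_n+y)+\lambda_+|\mathbb S^m|^{-1}y/|y|\to0$ as $y\to0$. See~\cite{KV} and the proof of~\cite[Proposition 2.8]{HL}.
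\end{enumerate}
We use (U2) and (U3) only qualitatively. Define
$$
w(x)=\partial_nU(x,0)>0\,,\qquad g=w^p\,,\qquad d\mu=w^{p-1}dx\,.
$$
If $v$ is continuous and $Dv\in L^p(\R^n)$, an integration by parts gives
\begin{equation}\label{eq:green}
\int_{\R^n_+}J\cdot Dv\,dy=\lambda_+v(e_n)-\int v(x,0)\,d\mu\,.
\end{equation}
In particular, $\mu(\R^m)=\lambda_+$.

\subsection{Flow lines and gradient bounds}
For $0\le t<1$, let $Y(x,t)$ solve $\partial_tY=DU(Y)/|DU(Y)|^2$ with $Y(x,0)=(x,0)$. Then $U(Y)=t$ and $Y$ is injective. Since $J$ is divergence free,
\begin{equation}\label{eq:coords}
|DU|^p\,dy=dt\,d\mu(x)\quad\text{under the substitution }y=Y(x,t)\,.
\end{equation}
Both measures have mass $\lambda_+$, so $Y$ covers almost all of $\R^n_+$.

By convexity, $D^2U\le0$ on the tangent spaces of the level sets in $\R^n_+$. The equation then gives $D^2U[DU,DU]\ge0$. Convexity also gives $(e_n-y)\cdot DU\ge0$. These three inequalities imply, in turn, that
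\begin{equation}\label{eq:flow}
\|\nabla Y\|\le1\,,\qquad\partial_t|DU(Y)|\ge0\,,\qquad\partial_t|Y-e_n|\le0\,.
\end{equation}

\begin{lem}\label{lem:grad}
We have $w\le1/r$ and
\begin{equation}\label{eq:logw}
\Bigl(\frac{\rho^2}{2r^2}-\frac m{p-n}\Bigr)_+\le-\frac{\rho w'(\rho)}{w(\rho)}\le\frac{2\rho^2}{r^2}\,.
\end{equation}
Moreover, for $0\le y_n\le r/C$,
\begin{equation}\label{eq:layer}
\Bigl|\frac{DU}{|DU|}-e_n\Bigr|\le C\frac{y_n}r\,,\qquad1-C\frac{y_n^2}{r^2}\le\frac{|DU|}{w}\le1+C\sqrt{\frac{y_n}r}\,.
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1.} The field $2y_1y-(|y|^2-1)e_1$ is conformal and vanishes at $e_n$. Let $Z$ be its inner product with $DU$. Differentiating the equation for $U$ along its flow gives
$$
\operatorname{div}\Bigl(|DU|^{p-2}\Bigl(\Id+(p-2)\frac{DU\otimes DU}{|DU|^2}\Bigr)DZ\Bigr)=2(p-n)|DU|^{p-2}\partial_1U\,.
$$
The right side is nonpositive in $\{y_1>0,\,y_n>0\}$, and $Z$ vanishes on the boundary of this set. Test with $\zeta^2Z_-$, where $\zeta$ cuts off $e_n$ and infinity. The error $\int|DU|^{p-2}Z^2|D\zeta|^2$ tends to zero as the cutoffs are removed. This follows from (U2) at infinity, and from $|Z|\le C|y-e_n||DU|$ near $e_n$. Hence $Z\ge0$, that is,
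$$
0\le-(r^2-y_n^2)\,\partial_\rho U\le2\rho y_n\,\partial_nU\quad\text{for }0\le y_n<r\,.
$$
This proves the first estimate in~\eqref{eq:layer}. Letting $y_n\to0$, we also get $0\le-w'/w\le2\rho/r^2$.

\medskip
{\it Step 2.} Comparison with $1-|y-e_n|^\alpha$ gives $w(0)\ge\alpha$. For fixed $\rho>0$, the angle $\operatorname{arccot}((y_1+1/\rho)/y_n)$ is positive and $p$-harmonic in $\R^n_+$, and it equals $\arctan\rho$ at $e_n$. Comparison with it gives $w(\rho)\le\rho/(r^2\arctan\rho)\le1/r$.

The function $1/w$ is convex, being the limit of $t^{-1}\min\{s:U(x,s)\ge t\}$ as $t\to0^+$. Therefore $-\rho w'/w\ge1-w/w(0)\ge1-1/(\alpha r)$. This completes the proof of~\eqref{eq:logw}.

\medskip
{\it Step 3.} Let $0<y_n\le r/C$. By Step~1, the flow line through $y$ starts within distance $Cy_n^2/r$ of $y'$. The lower bound for $|DU|$ thus follows from~\eqref{eq:flow} and~\eqref{eq:logw}.

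Put $L=\sqrt{ry_n}$ and $s=y_n(1+CL/r)$. By Step~1, $U\ge U(y)$ on the ball of radius $L$ centered at $(y',L+s)$. We compare $U$ with the radial $p$-harmonic function in the concentric annulus of radii $L$ and $L+s$, and find $w(y')\ge\frac{U(y)}s\frac L{L+s}$. Thus $U(y)\le wy_n(1+C\sqrt{y_n/r})$.

By~\eqref{eq:flow}, $U$ is a convex function of arclength on each flow line. So $|DU(y)|$ is at most the difference quotient of $U$ between the heights $y_n$ and $2y_n$ on the line through $y$. This gives the upper bound.
\end{proof}

\subsection{The distribution of the flux}
Let $S(\rho)=\mu(B_\rho)/\lambda_+$, and let $\rho_*$ be the median, $S(\rho_*)=1/2$. We compare $S$ with the distribution function $S_0$ on $\R$ with density $c_m\cosh^{-m}$. Here $c_m=|\mathbb S^{m-1}|/|\mathbb S^m|$ is comparable to $\sqrt m$. Define $\sigma$ and $I$ by
$$
S(\rho)=S_0(\sigma(\rho))\,,\qquad S_0'=I(S_0)\,.
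$$
Then $I'(S_0(s))=-m\tanh s$. The function $I$ is concave on $[0,1]$ and satisfies
\begin{equation}\label{eq:profile}
II''-\frac{(I')^2}m=-m\,.
\end{equation}

\begin{lem}\label{lem:Q}
For all $\rho>0$, we have $\rho\sigma'\ge1$ and $\rho S'\le C\sqrt m$. If $|\sigma|\le1/C$, then $\rho\sigma'\le C$.
\end{lem}

\begin{proof}
{\it Step 1.} We work in the halfplane $\{(\rho,y_n):\rho>0\}$. Write $\nu=DU/|DU|=(-\sin\theta,\cos\theta)$ and $\tau=(\cos\theta,\sin\theta)$, and set
$$
Q=\lambda_+^{-1}|\mathbb S^{m-1}|\,\rho^m|DU|^{p-1}\,.
$$
The equation for $U$ says that $Q\nu/\rho$ has zero planar divergence. So $S$ extends to the halfplane with gradient $Q\tau/\rho$, and $Q=\rho S'$ on $\{y_n=0\}$.

By (U3), $Q-I(S)\to0$ at $\pm e_n$. On the axis, $S=0$ between these two points and $S=1$ beyond them. As $S$ is monotone along the level curves of $U$, we have $0\le S\le1$. Also, $Q=0$ on the axis away from $\pm e_n$. By (U2), $(S,Q)\to(1,0)$ at infinity.

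\medskip
{\it Step 2.} Let $q=\log Q$. The equations $\operatorname{div}(Q\nu/\rho)=0$ and $\operatorname{curl}DU=0$ read
$$
\partial_\tau\theta=\partial_\nu q+\frac{\sin\theta}\rho\,,\qquad(p-1)\partial_\nu\theta=\frac{m\cos\theta}\rho-\partial_\tau q\,.
$$
The commutator of $\nu$ and $\tau$ gives $\partial_\nu\partial_\tau\theta-\partial_\tau\partial_\nu\theta=(\partial_\tau\theta)^2+(\partial_\nu\theta)^2$.

Let $K$ be a positive $C^2$ function and $E=q-\log K(S)$. At a point where $E$ and its gradient vanish,
\begin{gather*}
\partial_\tau\theta=\frac{\sin\theta}\rho\,,\qquad\partial_\nu\theta=\frac{m\cos\theta-K'}{(p-1)\rho}\,,\qquad
\partial_\nu\partial_\tau\theta=E_{\nu\nu}+\frac{\cos\theta}\rho\partial_\nu\theta+\frac{\sin^2\theta}{\rho^2}\,,\\
(p-1)\partial_\tau\partial_\nu\theta=-E_{\tau\tau}-\frac{m+KK''-K'\cos\theta}{\rho^2}\,.
\end{gather*}
The functions $I_l(S)=lI(\frac12+(S-\frac12)/l)$ solve~\eqref{eq:profile} and increase with $l$. For $K=\kappa I_l$, the identities above combine to
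\begin{equation}\label{eq:touch}
\rho^2\bigl((p-1)E_{\nu\nu}+E_{\tau\tau}\bigr)=(\kappa^2-1)m-\frac\alpha m(m\cos\theta-\kappa I_l')^2\,.
\end{equation}

\medskip
{\it Step 3.} Let $l<1$, and let $\kappa$ be the infimum of $Q/I_l(S)$ over $\{|S-\frac12|<l/2\}$. If $\kappa<1$, Step~1 shows that it is attained. At a minimum point the left side of~\eqref{eq:touch} is nonnegative and the right side is negative. Hence $\kappa\ge1$. Letting $l\to1$ gives $Q\ge I(S)$, so $\rho\sigma'\ge1$.

Next define $l>1$ by $1/l=S_0(\frac12)-S_0(-\frac12)$. Then $|I_l'|\le m/2$ on $[0,1]$ and $l-1\le Ce^{-m/C}$. Let $\kappa$ be the supremum of $Q/I_l(S)$. If $\kappa>3$, it is attained. At a maximum point the left side of~\eqref{eq:touch} is nonpositive, while the right side is at least $m(\kappa^2-1-(1+\kappa/2)^2)>0$. Hence
$$
Q\le3I_l(S)\le C\bigl(I(S)+e^{-m/C}\bigr)\,.
$$
The remaining claims follow, as $c_me^{-m\sigma^2/2}\le I(S)\le c_m$.
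\end{proof}

We now estimate $h=S'/(1-S)$ by means of
$$
\underline h=\frac{\sqrt p}r+\frac{p(\rho-\rho_*)}{r^2}\,,\qquad\overline h=\min\Bigl\{\frac pr,\ p^{3/4}+p(\rho-\rho_*)_+\Bigr\}\,.
$$

\begin{lem}\label{lem:hazard}
We have $m/(Cp)\le\rho_*^2\le Cm/p$. Moreover, $h\le C\overline h$ for all $\rho$, and $h\ge\underline h/C$ for $\rho\ge\rho_*$.
\end{lem}

\begin{proof}
{\it Step 1.} By log-concavity, $S_0'(s)/(1-S_0(s))\ge\max\{2c_m,m\tanh s\}$ for $s\ge0$. For $\rho\ge\rho_*$, Lemma~\ref{lem:Q} gives $\sigma\ge\log(\rho/\rho_*)$, and so
$$
h\ge\frac1{C\rho}\Bigl(\sqrt m+m\frac{\rho-\rho_*}\rho\Bigr)\,.
$$
This proves $h\ge\underline h/C$ when $\rho^2/r^2\le25m/p$. If $\rho^2/r^2\ge25m/p$, then~\eqref{eq:logw} gives $-t(\log S')'(t)\ge1+p\rho^2/(4r^2)$ for all $t\ge\rho$. Hence $h\ge p\rho/(4r^2)\ge\sqrt p/r$, which settles this case too.

\medskip
{\it Step 2.} By~\eqref{eq:logw},
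\begin{equation}\label{eq:logS}
(\log S')'\ge\frac{m-1}\rho-\frac{2p\rho}{r^2}\,.
\end{equation}
So $S'$ increases while $\rho^2\le(m-1)/(2p)$, which gives the lower bound for $\rho_*$. If $p\ge50m$, the last estimate of Step~1 gives $\rho_*\le\sqrt{50m/p}+C/\sqrt p$.

If $p<50m$, then $m$ is large and we must show that $\rho_*\le C$. The tensor $pJ\otimes DU-|DU|^p\Id$ is divergence free and has trace $(p-n)|DU|^p$. We test it with the conformal fields $e_n-y$ and $(1+|y|^2)e_n-2y_ny$, both of which vanish at $e_n$. For all $p$ under consideration, this gives
\begin{equation}\label{eq:pohozaev}
\int g\,dx=\alpha\lambda_+\,,\qquad\int r^2g\,dx=2\alpha\int_{\R^n_+}y_n|DU|^p\,dy\,.
\end{equation}
By~\eqref{eq:flow}, $Y_n\le2r(x)$. Together with~\eqref{eq:coords}, this implies
$$
\lambda_+\int r^2w\,d\mu\le4\int w\,d\mu\int r\,d\mu\,.
$$
Let $r_*$ and $w_*$ be the values at $\rho_*$. Since $r^2w$ is nondecreasing, the left side is at least $r_*^2w_*\lambda_+^2/2$. Since $w\le w_*e^{2|\sigma|}$ and $r\le r_*e^{|\sigma|}$, the right side is at most $Cr_*w_*\lambda_+^2$. Thus $r_*\le C$.

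\medskip
{\it Step 3.} By~\eqref{eq:logS}, $h\le Cp/r$ and $h\le C(\sqrt p+p\rho)$. This proves $h\le C\overline h$ for $\rho\ge(1+1/C)\rho_*$. For $\rho_*\le\rho\le(1+1/C)\rho_*$, Lemma~\ref{lem:Q} gives
$$
h\le\frac C\rho(\sqrt m+m\sigma)\le C\bigl(\sqrt p+p(\rho-\rho_*)\bigr)\,.
$$
For $\rho\le\rho_*$, it gives $h\le C\min\{\sqrt m/\rho,\sqrt p+p\rho\}\le Cp^{3/4}$.
\end{proof}

\subsection{Two weighted inequalities}
Suppose $A(\rho)>0$ and $A'\le2A/r$. Integrating by parts and using $rh\ge\sqrt p/C$, we find
\begin{equation}\label{eq:tail}
\int_\rho^\infty AS'\,dt\le C\,\frac{A(\rho)S'(\rho)}{\underline h(\rho)}\quad\text{for }\rho\ge\rho_*\,.
\end{equation}
Set $\rho_1=\rho_*+p^{-1/2}$ and
$$
G(\rho)=\int_\rho^\infty s^{1-m}\int_s^\infty t^{m-1}g(t)\,dt\,ds\,.
$$
Let $\phi$ be locally semiconvex, with $g\phi$ and $G(\Delta\phi)_-$ integrable. Taking spherical means gives
\begin{equation}\label{eq:meanvalue}
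\int g\phi\,dx=\phi(0)\int g\,dx+\int G\,d(\Delta\phi)\,.
\end{equation}

\begin{lem}\label{lem:G}
We have $G\ge rg/(Cp\overline h)$ for all $\rho$, and $G\le Cg/\underline h^2$ for $\rho\ge\rho_*$. Moreover,
$$
\int_{\R^m}G\,dx\le\frac Cp\int_{\{\rho_*<\rho<\rho_1\}}g\,dx\,.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hazard}, half of the $\mu$-mass outside $B_s$ lies in $B_{Cr(s)}$, where $w\ge w(s)/C$. So the outer integrand in the definition of $G$ lies between $g/(Ch)$ and $g/h$. Integrating over $[\rho,\rho+r/p]$, where $g\ge g(\rho)/C$, gives the lower bound. The upper bound follows from~\eqref{eq:tail} with $A=r$, since $g/S'$ is nonincreasing and $r\underline h$ is nondecreasing.

Finally, $\int G=\frac1{2m}\int\rho^2g$. Lemma~\ref{lem:hazard} gives $\int\rho^2d\mu\le C\lambda_+m/p$ and $\mu(B_{\rho_1}\setminus B_{\rho_*})\ge\lambda_+/C$. The last claim follows, as $w\le w(0)\le Cw(\rho_1)$.
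\end{proof}

\begin{lem}\label{lem:poincare}
Let $\beta\in W^{1,2}_{\rm loc}(\R^m)$ and $\int_{B_{\rho_1}}\beta\,d\mu=0$. Then
$$
\int\frac{\beta^2}{wr}\,d\mu\le\frac Cp\int\frac rw|\nabla\beta|^2d\mu\,,\qquad
\int_{\{\rho>\rho_*+a\}}\frac{\beta^2}{wr}\,d\mu\le\frac{C_a}{p^2}\int\frac rw|\nabla\beta|^2d\mu\,.
$$
\end{lem}

\begin{proof}
In the coordinates $(\sigma,x/|x|)$, the restriction of $\mu$ to $B_{\rho_1}$ is a product measure. One factor is uniform on $\mathbb S^{m-1}$ and has spectral gap $m-1$. The other is $S_0'\,d\sigma$ on a halfline. It has spectral gap at least $m/C$ by Cheeger's inequality, since $S_0'\ge2c_m\min\{S_0,1-S_0\}$. As $|\partial_\sigma\beta|\le\rho|\partial_\rho\beta|$ and $\rho_1^2\le Cm/p$, we obtain
\begin{equation}\label{eq:ball}
\int_{B_{\rho_1}}\beta^2d\mu\le\frac Cp\int_{B_{\rho_1}}|\nabla\beta|^2d\mu\,.
\end{equation}
On this ball, $w$ and $r$ vary by bounded factors.

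Suppose $\varphi$ vanishes on $B_s$, where $s\ge\rho_*$. By~\eqref{eq:tail} with $A=1/(wr)$, integration by parts on rays, and the Cauchy--Schwarz inequality,
$$
\int\frac{\varphi^2}{wr}\,d\mu\le\frac C{(r\underline h)(s)^2}\int\frac rw|\partial_\rho\varphi|^2d\mu\,.
$$
Let $\varphi$ be $\beta$ times a cutoff which rises from $0$ to $1$ on $[\rho_*,\rho_1]$. Then~\eqref{eq:ball} gives the first inequality. A cutoff on $[\rho_*+a/2,\rho_*+a]$ now gives the second.
\end{proof}

\section{A mean value inequality for the boundary}\label{sec:mean}

Choose a smooth radial function $\gamma$ with $\gamma=M$ for $\rho\le\rho_*+a$ and $\gamma=\epsilon r$ for $\rho\ge\rho_*+2a$, such that
$$
\epsilon r\le\gamma\le Mr\,,\qquad|\nabla\gamma|\le CM/a\,,\qquad\|\nabla^2\gamma\|\le C_a/r\,.
$$
We use the two length scales
$$
c=\gamma/p\quad\text{and}\quad H=a^2\gamma\,,
$$
and write $H_0=H(0)$. Over distances $CH$, both change by a factor $1+O(Ma)$. Also, $|\nabla c|$, $m|\nabla c|^2$, and $mc\|\nabla^2c\|$ are all $o(1)$.

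The set $F$ will be described by the functions
\begin{align*}
f(x)&=\max\{t\in[-c,c]:(x,t)\in F\}\,,\qquad\hat f=\max\{f,-c/4\}\,,\\
N(x)&=\max\{t\in(0,ar]:d(x,t)\le0.98\,t\}\,.
\end{align*}
We put $f=-c$ or $N=0$ if the respective set is empty. The function $N$ records how far $F$ rises above $\{y_n=0\}$ near $x$. Since $\sqrt{90}<9.8$,
\begin{equation}\label{eq:cone}
N(x)\ge10z_n\quad\text{if }z\in F,\ \ 0<z_n\le3H(z'),\ \text{ and }|z'-x|\le3z_n\,.
\end{equation}
In particular $f_+\le N$. Set
$$
\KK=\int\frac{gN^2}c\,dx\,.
$$

\begin{prop}\label{prop:mean}
Assume $\delta e_n\in F$ for some $\delta\le H_0$. Then
\begin{equation}\label{eq:mean}
\int g\Bigl(\hat f+\frac{\hat f_-^2}c\Bigr)dx+C\KK\ge\log\frac1{1-\delta}\int g\,dx\,.
\end{equation}
If $\delta=H_0$, then also $\int(N/c)\,d\mu\ge2\lambda_+$.
\end{prop}

\begin{proof}
{\it Step 1} (A sup-convolution). For $z\in F$ with $z_n\ge-c(z')$, write $\xi=z'-x$ and define
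$$
\Psi(x,z)=z_n+\frac1{2c(z')}\Bigl(z_n^2-|\xi|^2-\frac{2(z_n-H(z'))_+^3}{H(z')}\Bigr)\,.
$$
Set
$$
\phi=\max\Bigl\{-\frac c4,\ \sup_z\Psi(\cdot,z)\Bigr\}\,,\qquad\psi=\max\Bigl\{-\frac c4,\ f+\frac{f^2}{2c}\Bigr\}\,.
$$
Clearly $\psi\le\phi$. If $\delta\ge-c(0)$, then $\phi(0)\ge\delta+\delta^2$. Otherwise we use $\phi(0)\ge-c(0)/4$. In both cases,
\begin{equation}\label{eq:phi0}
\phi(0)\ge-\log(1-\delta)\,.
\end{equation}

Suppose $\Psi(x,z)\ge-c(x)/4$, and evaluate $c$ and $H$ at $z'$. As $c(x)\le c+o(1)|\xi|$,
$$
(c+z_n)^2-2(z_n-H)_+^3/H\ge0.99\,(|\xi|^2+c^2/2)\,.
$$
Therefore
\begin{equation}\label{eq:contact}
-0.3c\le z_n\le3H\,,\qquad|\xi|\le1.01(c+z_n)\,.
\end{equation}
It follows that $\phi$ is locally semiconvex and grows at most linearly, and that $c(z')$ is comparable to $c(x)$.

Let $E_0=\{\phi=-c/4\}$. For every other $x$, select a maximizer $z$ measurably. We put $x$ in $E_1$, $E_2$, or $E_3$ according to whether $z_n\le c(z')$, $c(z')<z_n\le H(z')$, or $z_n>H(z')$. By~\eqref{eq:cone} and~\eqref{eq:contact},
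\begin{equation}\label{eq:high}
c+z_n+|\xi|\le CN\quad\text{and}\quad|\phi|\le CN^2/c\quad\text{on }E_2\cup E_3\,.
\end{equation}
We write $\II=\int_{E_0\cup E_1}g\phi^2/c\,dx$.

\medskip
{\it Step 2} (Second derivatives). Let $\phi$ be twice differentiable at $x\in E_1\cup E_2$, and put $k=1/c$. In this step $k$, $c$, and their derivatives are evaluated at $z'$. Then $\nabla\phi(x)=k\xi$. Set
$$
X=|\nabla\phi|\,,\qquad Z=kz_n\,,\qquad\kappa=-\nabla c\cdot\nabla\phi\,.
$$
The angle $\theta\in[0,\pi/2)$ between $D_z\Psi$ and $e_n$ satisfies
\begin{equation}\label{eq:angle}
(1+Z)\tan\theta=\bigl|k\xi+\tfrac12(Z^2-X^2)\nabla c\bigr|\,.
\end{equation}
Since $(1+Z)|\nabla c|\le CMa$, we have $\tan\theta\le1.1$. On $E_1$, $X$ and $Z$ are bounded and $k\phi=Z+(Z^2-X^2)/2$. Consequently,
\begin{equation}\label{eq:XZ}
\begin{aligned}
X^2\le C\theta^2+o(1)\phi^2/c^2\,,\quad Z^2\le C(\theta^2+\phi^2/c^2)&\quad\text{on }E_1\,,\\
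|\xi|\le CN\theta+o(1)N^2/c&\quad\text{on }E_2\,.
\end{aligned}
\end{equation}

Rotate $\R^m$ so that $\tau_1=\cos\theta\,e_1+\sin\theta\,e_n$ and $\tau_i=e_i$ for $2\le i\le m$ span $(D_z\Psi)^\perp$. For any vector $\tau$,
$$
D_z^2\Psi[\tau,\tau]=k(\tau_n^2-|\tau'|^2)+2(\nabla k\cdot\tau')(z_n\tau_n-\xi\cdot\tau')+\tfrac12(z_n^2-|\xi|^2)\nabla^2k[\tau',\tau']\,.
$$
Let $P=\nabla^2\phi+k\,\Id$ and $B=k\,\Id+\xi\otimes\nabla k$, so that $\det B=k^m(1+\kappa)$. Lemma~\ref{lem:visc}(iii) gives
\begin{equation}\label{eq:matrix}
\sum_i\bigl(P[\zeta_i,\zeta_i]-2\zeta_i\cdot B\tau_i'\bigr)\ge-k(m+2\kappa-2\sin^2\theta+\OO)
\end{equation}
for all $\zeta_i\in\R^m$. Here $\OO$ stands for terms of size $o(1)(\theta^2+X^2+Z^2)$ which vanish if $|z'|<\rho_*+a$. We have $\sum e_i\cdot B\tau_i'=k(m-1+\cos\theta+\kappa+\OO)$. So the choice $\zeta_i=e_i$ yields
\begin{equation}\label{eq:lap}
\Delta\phi\ge k\bigl(2\cos\theta(1-\cos\theta)+\OO\bigr)\,.
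\end{equation}

On $E_3$ we apply Lemma~\ref{lem:visc}(i) to $\tilde z\mapsto\Psi(\tilde z'-\xi,\tilde z)-\phi(\tilde z'-\xi)$, after replacing $\phi$ by its Taylor polynomial as before. The Hessian of the first term has $nn$-entry at least $-Ck$. The rest of this Hessian has norm at most $C_ak$ and vanishes if $|z'|<\rho_*+a$. Since $\nabla^2\phi\ge-k\,\Id$, we obtain
\begin{equation}\label{eq:lap3}
\Delta\phi\ge-Ck-C_amk\,\mathbf 1_{\{|z'|\ge\rho_*+a\}}\quad\text{on }E_3\,.
\end{equation}

\medskip
{\it Step 3} (The mean value of $\phi$). Put $\theta=0$ on $E_0\cup E_3$, and let $V=\{\rho<\rho_*+a/2\}$. If $x\in V$, then $|z'|<\rho_*+a$. On $E_3$ we have $N\ge a^2pc$, and almost everywhere on $E_0$ we have $\Delta\phi=-\Delta c/4$. Step~2 therefore shows that
\begin{equation}\label{eq:nu}
\nu:=\Delta\phi+\mathcal E\,dx\ge\frac{\theta^2}{Cc}\,dx\,,\qquad
\mathcal E=\frac{C_a}{pc^3}\bigl(\phi^2\mathbf 1_{E_0\cup E_1}+N^2\bigr)\mathbf 1_{V^c}+\frac Cc\mathbf 1_{E_3\cap V}\,.
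\end{equation}
We claim that $\int G\mathcal E=o(1)(\II+\KK)$. For the first term this holds because $G\le C_ac^2g$ on $V^c$, by Lemma~\ref{lem:G}.

For the second term, take $\Pi$ from Lemma~\ref{lem:dist} with $t=10H_0$ and $L=9.8H_0$. On $E_3\cap V$, \eqref{eq:contact} gives $d(x,t)^2\le85H_0^2$, and so $\Pi\ge H_0^4$. On the other hand, $\Pi\le10^4H_0^4$, and $N\ge10H_0$ wherever $\Pi>0$. Since $\rho_1^2\le Cm/p$, Lemma~\ref{lem:dist} applies for $\tilde\rho\le\rho_1$. We use the last estimate of Lemma~\ref{lem:G} on $B_{\rho_*}$, and the bound $G\le Cg/p$ on $V\setminus B_{\rho_*}$. This gives
$$
\int_VG\Pi\,dx\le\frac Cp\int_Vg\Pi\,dx\,,
$$
and the claim follows. By~\eqref{eq:meanvalue},
\begin{equation}\label{eq:phimean}
\int g\phi\,dx\ge\phi(0)\int g\,dx+\int G\,d\nu-o(1)(\II+\KK)\,.
\end{equation}

If $\delta=H_0$, then $\Pi(0)\ge200H_0^4$. Hence $\Pi>0$ on at least one hundredth of each sphere $\partial B_\rho$ with $\rho\le\rho_*$. There $N/c\ge10a^2p$. This proves the last assertion of the proposition.

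\medskip
{\it Step 4} (The contact map). For $x\in E_1$ let $T(x)=z'$. This is the unique solution of $T=x+c(T)\nabla\phi(x)$. So $T$ is approximately differentiable almost everywhere, with $\nabla T=B^{-1}P$.

The map $T$ is injective. Indeed, $\Psi$ increases with $z_n$ on $[-c,c]$, so $z=(T,f(T))$. If $T(x_1)=T(x_2)$, the vectors $D_z\Psi(x_i,z)$ have the same positive last component. By Lemma~\ref{lem:visc}(ii) they are equal. Comparing the other components gives $|\xi_1-\xi_2|\le o(1)|\xi_1-\xi_2|$, so $x_1=x_2$.

Inequality~\eqref{eq:matrix} forces $P>0$. We choose $\zeta_i=P^{-1}B\tau_i'$ and use the inequality of arithmetic and geometric means. This gives
$$
\frac{(\det B)^2\cos^2\theta}{\det P}\le k^me^{2\kappa+\OO}\,.
$$
Thus $\det\nabla T\ge j$, where $j=(1+\kappa)e^{-2\kappa-\OO}\cos^2\theta>0$. By~\eqref{eq:XZ},
\begin{equation}\label{eq:jac}
j=1+\nabla c(x)\cdot\nabla\phi+O\bigl(\theta^2+o(1)\phi^2/c^2\bigr)\,.
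\end{equation}

\medskip
{\it Step 5} (From $\phi$ to $\psi$). By~\eqref{eq:logw}, $|\nabla\log g|\le2p/r$. We mollify the even function $\rho\mapsto\log g$ at scale $r/p$. This produces a radial $\Gamma$ with
$$
g\le\Gamma\le Cg\,,\qquad|\nabla\Gamma|\le C(p/r)\Gamma\,,\qquad\|\nabla^2\Gamma\|\le C(p/r)^2\Gamma\,.
$$
Below, $A$ stands for functions bounded by $C_M$ on $\{\rho\le\rho_*+2a\}$ and by $C$ elsewhere. As $a$ is chosen after $M$, Lemma~\ref{lem:G} gives
\begin{equation}\label{eq:absorb}
Ac^2g\le C\epsilon^2G\,.
\end{equation}

We have $\psi+c/4\ge0$ everywhere, and $\psi(T)\ge\phi$ on $E_1$. By the area formula,
$$
\int\Gamma\Bigl(\psi+\frac c4\Bigr)dx\ge\int_{E_1}\Gamma(T)\Bigl(\phi+\frac{c(T)}4\Bigr)j\,dx\,.
$$
Now use~\eqref{eq:jac} and the expansions
$$
\Gamma(T)=\Gamma+c\nabla\Gamma\cdot\nabla\phi+O(AgX^2)\,,\qquad c(T)=c+c\nabla c\cdot\nabla\phi+O(cX^2)\,.
$$
The terms of the product which are linear in $\nabla\phi$ add up to $\frac14\nabla(c^2\Gamma)\cdot\nabla\phi+\phi\nabla(c\Gamma)\cdot\nabla\phi$. The second of these is bounded by $Ag|\phi|X$. By~\eqref{eq:XZ} and Young's inequality, the integrand on the right is therefore at least
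$$
\Gamma\Bigl(\phi+\frac c4\Bigr)+\frac14\nabla(c^2\Gamma)\cdot\nabla\phi-\frac A\epsilon gc\theta^2-\epsilon\frac{g\phi^2}c\,.
$$

The first two terms here are negligible off $E_1$. On $E_0$ they are $o(1)g\phi^2/c$. On $E_2\cup E_3$ they are bounded by $CgN^2/c+Ag|\xi|$. By~\eqref{eq:XZ} on $E_2$, and by $N\ge a^2pc$ on $E_3$, this is at most $CgN^2/c+Agc\theta^2$. We may thus extend their integral to $\R^m$ and integrate by parts. With~\eqref{eq:nu} and~\eqref{eq:absorb}, we arrive at
\begin{equation}\label{eq:deficit}
\begin{aligned}
\int g(\phi-\psi)\,dx&\le\frac14\int c^2\Gamma\,d\nu+\frac1\epsilon\int Agc\theta^2dx+C\epsilon\II+C\KK\\
&\le C\epsilon\int G\,d\nu+C\epsilon\II+C\KK\,.
\end{aligned}
\end{equation}

On $E_0\cup E_1$ we have $-c/4\le\psi\le\phi\le Cc$. Hence $\II\le2\int g\psi^2/c+C\int g(\phi-\psi)$. We combine this with~\eqref{eq:phimean} and~\eqref{eq:deficit}. For small $\epsilon$, the result is
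$$
\int g\Bigl(\psi+C\epsilon\frac{\psi^2}c\Bigr)dx+C\KK\ge\phi(0)\int g\,dx\,.
$$
If $C\epsilon\le1/2$, then $\psi+C\epsilon\psi^2/c\le\hat f+\hat f_-^2/c+2f_+^2/c$. This is checked directly in the cases $f>0$, $-c/4\le f\le0$, and $f<-c/4$. Now~\eqref{eq:mean} follows from~\eqref{eq:phi0} and $f_+\le N$.
\end{proof}

\section{A lower bound for the energy}\label{sec:energy}

Let $u\in\DD^{1,p}_0(\Omega)$ and $v=u-U$. We average $v$ along the flow lines in a layer above the boundary. Define
$$
\omega(s)=\min\{1,(s/\epsilon^2-1)_+^2\}\,,\qquad\beta(x)=\int_{\epsilon^2}^{2\epsilon^2}\omega'(s)\,v\bigl(Y(x,swr)\bigr)\,ds\,.
$$
This makes sense because $wr\le1$. Let $b=b(u)$ be the mean of $\beta$ over $B_{\rho_1}$ with respect to $\mu$.

\begin{prop}\label{prop:energy}
If $\|Du\|_p^p=\lambda_+$ and $b\ge0$, then
$$
\frac{p\lambda_+}{p-1}\bigl(1-u(e_n)\bigr)\ge\int g\Bigl(\hat f+\frac{2\hat f_-^2}c\Bigr)dx+\frac{\KK}{C\epsilon}+b\Bigl(\int\frac Nc\,d\mu-2\lambda_+\Bigr)\,.
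$$
\end{prop}

\begin{proof}
{\it Step 1} (Pointwise inequalities). In $\R^n_+$, put
$$
\tau=\frac{|Du|}{|DU|}\,,\qquad\dot v=\frac{Dv\cdot DU}{|DU|^2}\,,\qquad\BB=\tau^p-1-p\dot v\,,\qquad\Theta=\bigl(\tau^p-1-p(\tau-1)\bigr)\mathbf 1_{\{\tau>1\}}\,.
$$
Thus $\dot v=\partial_t(v\circ Y)$ and $|1+\dot v|\le\tau$. By~\eqref{eq:green} and the normalization of $u$,
\begin{equation}\label{eq:identity}
p\lambda_+\bigl(1-u(e_n)\bigr)=\int_{\R^n_+}\BB|DU|^pdy+\int_{\{y_n<0\}}|Du|^pdy-p\int u(x,0)\,d\mu\,.
\end{equation}
For every $\eta\in[-1,0]$,
\begin{equation}\label{eq:pointwise}
\BB\ge\Theta\ge\frac{p^2}4\dot v_+^2\,,\qquad\BB\ge\frac p2\frac{|Dv|^2}{|DU|^2}\,,\qquad\BB\ge p\eta\dot v-\eta^2+\Theta\,.
\end{equation}
The first two follow from the convexity of $\tau^p$ in $\tau$ and in $\tau^2$. If $\tau\ge1$, the third holds because $(1+\eta)\dot v\le\tau-1$. If $\tau<1$, use Young's inequality
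$$
\tau^p\ge p(1+\eta)\tau-(p-1)(1+\eta)^{p/(p-1)}
$$
together with $(1+\eta)^{1/(p-1)}\le1+\eta/(p-1)$.

\medskip
{\it Step 2} (Vertical segments). Let $\eta(x)=-4\hat f_-/c\in[-1,0]$. Where $f\le0$, we claim that
\begin{equation}\label{eq:below}
\int_{-\infty}^0|Du|^pdy_n-pw^{p-1}u(x,0)\ge p\eta w^{p-1}v(x,0)+(p-1)g\Bigl(\hat f+\frac{4\hat f_-^2}c\Bigr)\,.
\end{equation}
This is trivial if $\eta=-1$. Otherwise $u(x,f)=0$, and we integrate the inequality
$$
|Du|^p\ge(1+\eta)\bigl(pw^{p-1}\partial_nu-(p-1)g\bigr)
$$
over $(f,0)$.

Where $f>0$, we have $\eta=0$ and $-u(x,0)=\int_0^f\partial_nu\,dy_n$. Let $\mathcal R=\{0<y_n<f(y')\}$. In $\mathcal R$ we have $y_n\le Mr/p$. So~\eqref{eq:layer} gives $|J-w^{p-1}e_n|\le\ell|J|$, where
$$
\ell=1-\Bigl(1-\frac{CMy_n}r\Bigr)\frac{w^{p-1}}{|J|}\in[0,1]\,.
$$
For such $\ell$, one has $\tau^p-p\ell\tau\ge\Theta-(p-1)\ell$. Therefore, in $\mathcal R$,
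\begin{equation}\label{eq:above}
\BB|DU|^p+pw^{p-1}\partial_nu\ge(\tau^p-p\ell\tau+p-1)|DU|^p\ge\Theta|DU|^p+(p-1)g\Bigl(1-\frac{y_n}c\Bigr)\,.
\end{equation}

\medskip
{\it Step 3} (Flow lines). At a point $Y(x,t)$ we now evaluate $\eta$, $w$, $r$, and $N$ at $x$. Let $\chi=1-\omega(t/(wr))$. Then
\begin{equation}\label{eq:chi}
v(x,0)+\int_0^1\chi\dot v\,dt=\beta\,,\qquad\int_0^1\chi\,dt\le2\epsilon^2wr\le2\epsilon pcw\,.
\end{equation}
Define
$$
\TT=\int_{\R^n_+}\Theta|DU|^pdy\,,\qquad\WW=\iint(1-\chi)\frac{|Dv|^2}{|DU|^2}\,dt\,d\mu\,.
$$
Outside $\mathcal R$ we use the following consequence of~\eqref{eq:pointwise}:
$$
\BB\ge\chi(p\eta\dot v-\eta^2)+\frac\Theta2+\frac p4(1-\chi)\frac{|Dv|^2}{|DU|^2}\,.
$$
In $\mathcal R$ only the term $\Theta$ from~\eqref{eq:above} is available. There $\chi=1$, and $|\dot v|\le1+\tau$ gives
$$
\Theta\ge p\eta\dot v-\eta^2+\frac\Theta2-3p|\eta|\,.
$$
If $Y(x,t)\in\mathcal R$, then~\eqref{eq:cone} applies to $z=(Y',f(Y'))$, and so $t\le2wY_n\le wN$.

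We insert these bounds, together with~\eqref{eq:below} and~\eqref{eq:above}, in~\eqref{eq:identity}. Using~\eqref{eq:coords} and~\eqref{eq:chi}, we obtain
\begin{align*}
p\lambda_+\bigl(1-u(e_n)\bigr)&\ge(p-1)\int g\Bigl(\hat f+\frac{4\hat f_-^2-f_+^2}c\Bigr)dx+p\int\eta\beta\,d\mu\\
&\quad-p\int g\bigl(2\epsilon c\eta^2+3|\eta|N\bigr)dx+\frac\TT2+\frac{p\WW}4\,.
\end{align*}
Write $\beta=b+w\tilde\beta$. Since $\eta\ge-1$, $b\ge0$, and $c\eta^2=16\hat f_-^2/c$, Young's inequality gives
\begin{equation}\label{eq:main}
\frac{p\lambda_+}{p-1}\bigl(1-u(e_n)\bigr)\ge\int g\Bigl(\hat f+\frac{2\hat f_-^2-C\tilde\beta^2}c\Bigr)dx-C\KK-2b\lambda_++\frac\TT{2p}+\frac\WW4\,.
\end{equation}
The proposition will follow from~\eqref{eq:main} once we show that
\begin{equation}\label{eq:gain}
\int\frac{g\tilde\beta^2}c\,dx+\int_{\{N>0\}}\frac gc\Bigl(N+\frac bw\Bigr)^2dx\le C\epsilon\Bigl(\frac\TT p+\WW\Bigr)\,.
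\end{equation}
Indeed, the second integral is at least $\KK+2b\int(N/c)\,d\mu$.

\medskip
{\it Step 4} (The first term in~\eqref{eq:gain}). By~\eqref{eq:logw}, $|\nabla(wr)|\le3w$. For $s\le2\epsilon^2$, the map $x\mapsto Y(x,swr)$ is therefore $2$-Lipschitz by~\eqref{eq:flow}. On its image $|DU|\le2w$, by~\eqref{eq:layer}. Since $\int(\omega')^2/\omega=4/\epsilon^2$, the Cauchy--Schwarz inequality gives
$$
\int\frac rw|\nabla\beta|^2d\mu\le\frac C{\epsilon^2}\WW\,.
$$
Recall that $1/c=p/M$ for $\rho\le\rho_*+a$, and that $1/c\le p/(\epsilon r)$ everywhere. Lemma~\ref{lem:poincare} yields
\begin{equation}\label{eq:betabound}
\int\frac{g\tilde\beta^2}c\,dx=\int\frac{(\beta-b)^2}{wc}\,d\mu\le\Bigl(\frac C{\epsilon^2M}+o(1)\Bigr)\WW\le\epsilon\WW\,.
\end{equation}
This is where $M$ is chosen.

\medskip
{\it Step 5} (The second term in~\eqref{eq:gain}). For $x$ with $N>0$, define
$$
\Xi(x)=\frac1w\min_{wN\le t\le1.1wN}\bigl(u(Y(x,t))-0.999\,t\bigr)_+\,.
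$$
At a minimizing $t$ we have $v(Y)\le w(\Xi-0.001N)$, and $\chi=1$ on $[0,t]$. Hence
$$
0.001N+\frac bw\le\Xi-\tilde\beta+\frac1w\int_0^1\chi\dot v_+\,dt\,.
$$
By~\eqref{eq:pointwise} and~\eqref{eq:chi},
$$
\int\frac g{cw^2}\Bigl(\int_0^1\chi\dot v_+\,dt\Bigr)^2dx\le\frac{8\epsilon}p\TT\,.
$$
In view of~\eqref{eq:betabound}, it remains to prove that $\int_{\{N>0\}}g\Xi^2/c\le\epsilon\TT/p$.

Suppose $\Xi(x)>0$, and let $y=Y(x,t)$ with $wN\le t\le1.1wN$. By~\eqref{eq:layer}, $|y-(x,t/w)|\le C\sqrt aN$. As $d(x,N)\le0.98N$,
$$
d(y)\le t/w-0.019N\le L:=0.983\,t/w\,.
$$
The segment from $y$ to a nearest point of $F$ thus lies in $\R^n_+$, and $|DU|\le1.001w(x)$ on it. Moreover, $u(y)\ge w\Xi$ and $u(y)/L\ge1.016w$.

By Lemma~\ref{lem:dist}(i) and approximation, $u$ is absolutely continuous on this segment for almost every $y$. H\"older's inequality shows that the integral of $|Du|^p$ over the segment is at least $L(u(y)/L)^p$. The part where $|Du|\le1.01w$ contributes at most half of this amount. On the remaining part, $W:=\Theta|DU|^p\ge|Du|^p/2$. Therefore,
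$$
\int_0^{d(y)}W(y-sDd(y))\,ds\ge\frac{w^2\Xi^2}{4L}(1.016w)^{p-2}\ge1.01^p\,|DU(y)|^p\,\frac{\Xi^2}N\,.
$$
On the segment, $r$ is comparable to $r(x)$ and $s\le r$. We now use~\eqref{eq:coords}, and then Lemma~\ref{lem:dist}(i) for each $s$, to find
\begin{align*}
\int_{\{N>0\}}\frac{g\Xi^2}c\,dx&\le\frac{10p}\epsilon\int_{\{N>0\}}\int_{wN}^{1.1wN}\frac{\Xi^2}{Nr}\,dt\,d\mu\\
&\le\frac{Cp}{\epsilon\,1.01^p}\int_0^\infty\int_{\R^n_+}\frac Wr\mathbf 1_{\{s\le r\}}\,dy\,ds=\frac{Cp}{\epsilon\,1.01^p}\TT\,.
\end{align*}
For large $p_0$ this is at most $\epsilon\TT/p$. This proves~\eqref{eq:gain}.
\end{proof}

\section{Proof of Theorems~\ref{thm:A},~\ref{thm:B}, and~\ref{thm:C}}\label{sec:proofs}

The two propositions combine into a sharp pointwise bound. A dilation about the pole takes care of the mean $b$.

\begin{prop}\label{prop:final}
Let $\Omega$ be weakly mean convex, $y_0\in\Omega$, and $u\in\DD^{1,p}_0(\Omega)\setminus\{0\}$. Then
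$$
\lambda_+|u(y_0)|^p\le d_\Omega(y_0)^{p-n}\|Du\|_p^p\,.
$$
If equality holds, the component of $\Omega$ containing $y_0$ is a halfspace.
\end{prop}

\begin{proof}
By similarity invariance and homogeneity, we may assume that $y_0=e_n$, $d_\Omega(e_n)=1$, $0\notin\Omega$, $\|Du\|_p^p=\lambda_+$, and $u(e_n)>0$. We must show that $u(e_n)\le1$.

For $0<R\le R_1:=1/(1-H_0)$, set
$$
u_R(y)=R^{n/p-1}u\bigl(e_n+R(y-e_n)\bigr)\,.
$$
Then $\|Du_R\|_p^p=\lambda_+$. The function $u_R$ vanishes outside a weakly mean convex set which omits $\delta e_n$, where $\delta=1-1/R\le H_0$.

The number $b(u_R)$ is an average of $u_R-U$ over a fixed compact set. It is continuous in $R$ and tends to $+\infty$ as $R\to0$. So either $b(u_R)=0$ for some $R\le R_1$, or $b(u_R)>0$ for $R=R_1$. Fix this $R$. In both cases the last term in Proposition~\ref{prop:energy} is nonnegative; in the second case this is the last assertion of Proposition~\ref{prop:mean}.

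We now combine Propositions~\ref{prop:mean} and~\ref{prop:energy}, and use $\int g=\alpha\lambda_+$ from~\eqref{eq:pohozaev}. For small $\epsilon$ we obtain
\begin{equation}\label{eq:last}
\frac{p\lambda_+}{p-1}\bigl(1-u_R(e_n)\bigr)\ge\alpha\lambda_+\log R+\int\frac gc\bigl(\hat f_-^2+N^2\bigr)dx\,.
\end{equation}
In particular,
$$
R^{n/p-1}u(e_n)\le1-\Bigl(1-\frac np\Bigr)\log R\le R^{n/p-1}\,,
$$
so $u(e_n)\le1$.

If $u(e_n)=1$, then $R=1$ and the integral in~\eqref{eq:last} vanishes. Hence $f=0$ almost everywhere, and the closed set $\Omega^c$ contains $\{y_n=0\}$. The function $u\mathbf 1_{\R^n_+}$ is then a competitor for $U$ with energy at most $\lambda_+$. By uniqueness, $u=U>0$ in $\R^n_+$. Thus $\R^n_+$ is a component of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\Omega$ is weakly mean convex, Proposition~\ref{prop:final} gives $\lambda_p(\Omega)\ge\lambda_+$. The reverse inequality holds for every open set, by~\cite[Theorem A]{HLL}.

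Conversely, suppose Definition~\ref{def:wmc} fails for some $\Phi$ and $z$. Then $z\in\partial\Omega$, and $\{\Phi>\Phi(z)\}\subset\Omega$ near $z$. After a rigid motion taking $z$ to $0$, there is a symmetric matrix $K$ with negative trace such that $\Omega$ contains $\{y_n>y'\cdot Ky'\}$ near $0$. By~\cite[Theorem 9.2]{HLL}, every open set with this property has $\lambda_p(\Omega)<\lambda_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, $\Omega$ is weakly mean convex. If $u$ is an extremal, then $|u|/d_\Omega^{1-n/p}$ attains its supremum at some $y_0\in\Omega$, by~\cite[Lemma 2.2]{HLL}. So equality holds in Proposition~\ref{prop:final}, and a component of $\Omega$ is a halfspace. Conversely, an extremal for such a component is an extremal for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Omega$ is not mean convex, it has an extremal by~\cite[Theorem D]{HLL}. If it is mean convex, Theorems~\ref{thm:A} and~\ref{thm:B} show that it has none.
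\end{proof}

\section{An open problem}

{\noindent\it Open problem.} Does Proposition~\ref{prop:final} hold for $3\le n<p<p_0$?

\bigskip
{\noindent\it Remark on the open problem.} A positive answer would give Theorems~\ref{thm:A}--\ref{thm:C} for all $p>n\ge3$, since their deduction from Proposition~\ref{prop:final} does not use $p\ge p_0$. Our proof needs the scale $c$ to be much thinner than the layer in which $DU$ is nearly constant. This separation of scales is what makes the gain in Proposition~\ref{prop:energy} exceed the loss in Proposition~\ref{prop:mean}, and we do not have it for bounded $p$.

\end{document}
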